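\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand\dR{\mathbb R}
\newcommand\dT{\mathbb T}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\fa{\mathfrak a}
\newcommand\rmO{{\rm O}}
\newcommand\rmo{{\rm o}}
\newcommand\rmd{\mathrm d}
\newcommand\ula{\underline a}
\newcommand\Lip{{\rm Lip}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\vol{vol}

\title[Optimal remainder estimates]{Optimal remainder estimates for resolvent differences of elliptic operators with degenerate $\delta$ and $\delta'$-interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

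\begin{document}

\begin{abstract}
We study the resolvent difference produced by a $\delta$-interaction of strength $\alpha$ on a smooth closed hypersurface in $\dR^n$. Behrndt, Grubb, Langer and Lotoreichik obtained its spectral asymptotics with a sharp remainder when $\alpha$ is smooth and has no zeros. We show that for $n\ge3$ the same remainder holds without any condition on the zeros of $\alpha$, and that this is false for $n=2$. More generally, we prove a remainder estimate for $\alpha$ in each H\"older class. Its exponent is optimal for all classes if $n\le4$, and for all classes of at least Lipschitz regularity if $n\ge5$. There are corresponding results for $\delta'$-interactions. The proofs combine a commutator sum rule, a variational localization and Krein-type formulae.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\dR^n$, $n\ge2$, be a compact $C^\infty$-smooth hypersurface which is the common boundary of a bounded open set $\Omega_-$ and an unbounded open set $\Omega_+$. This paper is concerned with realizations in $L_2(\dR^n)$ of a uniformly elliptic expression
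\[
 \cA u=-\sum_{j,k=1}^n\partial_j(a_{jk}\partial_ku)+au
\]
that are determined by interface conditions on $\Sigma$. In terms of the traces $\gamma^\pm$ and the outward conormal derivatives $\nu^\pm$ from $\Omega_\pm$, the $\delta$-operator $A_{\delta,\alpha}$ corresponds to
\[
 \gamma^+u=\gamma^-u,\qquad \nu^+u+\nu^-u=\alpha\gamma^+u,
\]
and the $\delta'$-operator $A_{\delta',\beta}$ to
\[
 \nu^+u+\nu^-u=0,\qquad \beta\nu^+u=\gamma^+u-\gamma^-u,
\]
with real functions $\alpha,\beta$ on $\Sigma$. We write $A_0$ for the realization without interface and $A_\nu$ for the direct sum of the two Neumann realizations. After a shift all these operators are positive and boundedly invertible.

Behrndt, Grubb, Langer and Lotoreichik \cite[Theorem~5.1]{BGLL} proved that the singular values of $G_{\delta,\alpha}=A_{\delta,\alpha}^{-1}-A_0^{-1}$ obey
\begin{equation}\label{sharp}
 s_k(G_{\delta,\alpha})=C_{\delta,\alpha}k^{-\frac3{n-1}}+\rmO\bigl(k^{-\frac4{n-1}}\bigr),\qquad k\to\infty,
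\end{equation}
if $\alpha\in C^\infty(\Sigma)$ vanishes nowhere. At a zero of $\alpha$ the underlying pseudodifferential operator ($\psi$do) on $\Sigma$ is not elliptic, and they obtain only the remainder $\rmo(k^{-3/(n-1)})$. Our aim is to find the true size of the remainder when zeros are present.

For $r=m+\mu$ with $m\in\mathbb N_0$ and $0<\mu\le1$ put $\cC^r=C^{m,\mu}$, so that $\cC^1$ is the Lipschitz class. Our main result, Theorem~\ref{th:delta}, gives for \emph{every} real $\alpha\in\cC^r(\Sigma)$
\begin{equation}\label{main}
 s_k(G_{\delta,\alpha})=C_{\delta,\alpha}k^{-\frac3{n-1}}+\rmO\bigl(k^{-\frac{3+\theta}{n-1}}\bigr),\qquad
 \theta=\min\Bigl\{1,\,r,\,\frac{(n-1)r}{r+3}\Bigr\}.
\end{equation}
Positive and negative eigenvalues are also counted separately. In particular, \eqref{sharp} holds regardless of zeros and sign changes as soon as
\[
 \alpha\in C^{2,1}\ \ (n=3),\qquad \alpha\in C^{1,1/2}\ \ (n=4),\qquad \alpha\in C^{0,1}\ \ (n\ge5).
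\]
For $\alpha$ without zeros, Lipschitz continuity suffices in all dimensions.

By Theorem~\ref{th:opt} and Example~\ref{ex:sphere}, the exponent $\theta$ cannot be increased if $n\le4$ or $r\ge1$. For $n=3,4,5$ no larger class $\cC^r$ than the one listed guarantees \eqref{sharp}. For $n=2$ and smooth $\alpha$ every $\theta<1$ is admissible, but \eqref{sharp} can fail. In Theorem~\ref{th:prime} we prove the analogue of \eqref{main} for $A_{\delta',\beta}^{-1}-A_\nu^{-1}$, where $1/\beta$ may now vanish, and the sharp remainder for $A_{\delta',\beta}^{-1}-A_0^{-1}$ with $1/\beta$ merely bounded. This extends \cite[Theorems~5.2 and~5.3]{BGLL}.

The proofs reduce the problem to counting the negative eigenvalues of $L-V$, with a third-order elliptic $\psi$do $L$ on $\Sigma$ and a function $V$. We first obtain a local Weyl law with sharp remainder for positive Lipschitz $V$ from a sum rule, without using a propagator. Sum rules of this type, and their combination with the trapezoidal rule, are due to Harrell and Stubbe \cite{HS}, who used them for eigenvalue inequalities. We then localize on balls whose size is adapted to $V$. This is the multiscale principle of Ivrii \cite{I}, in the variational form used for eigenvalue sums by Solovej and Spitzer \cite{SS}. A weight lets us pass from eigenvalue sums to the counting function without loss. The local errors are summed by means of the absolute continuity of $|\alpha|^{1/r}$, for which see Colombini, Jannelli and Spagnolo \cite{CJS} and Ghisi and Gobbino \cite{GG}.

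Spectral estimates for resolvent differences go back to Birman \cite{B62}. For $\delta$ and $\delta'$-interactions they were given by Behrndt, Langer and Lotoreichik \cite{BLL}. Grubb \cite{G11} found the leading asymptotic term for Robin problems with discontinuous coefficients. The most general result on the leading term that we know is due to Rozenblum \cite{R}. It covers $\delta$-interactions on Lipschitz surfaces under integrability conditions on $\alpha$ and separates the two signs, but it does not quantify the remainder. Remainders for degenerate pencils and $\psi$do's of negative order were studied by Levendorski\u\i\ \cite{L}, Andreev \cite{A} and Ivrii \cite[Section~11.8]{I}. To our knowledge, these works do not yield \eqref{sharp} for arbitrary smooth $\alpha$.

There is also a related literature on differential operators with irregular coefficients. Following work of Zielinski and of Ivrii, Bronstein and Ivrii \cite{BI} proved sharp Weyl laws when the first derivatives of the coefficients have a logarithmic modulus of continuity. For Schr\"odinger operators in dimension at least three, Mikkelsen \cite{M} obtained the sharp remainder for $C^{1,1/2}$ potentials without a non-criticality condition; we refer to his paper for the history. Our local result, Proposition~\ref{prop:local}, requires only a Lipschitz potential.

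\section{The differential operators}\label{sec:op}

We keep the assumptions of \cite{BGLL} on $\cA$. The matrix $\mathbf a=(a_{jk})$ is real, symmetric, smooth and uniformly positive definite, and it is bounded together with all its derivatives. The function $a$ is real, smooth and bounded. From now on
\[
 d:=n-1,
\]
$\sigma$ is the surface measure on $\Sigma$, and $t_\pm=\max\{\pm t,0\}$.

The operators $A_0$ and $A_\nu$ are associated with the form
\[
 \fa[u,v]=\int_{\Omega_+\cup\Omega_-}\bigl(\mathbf a\nabla u\cdot\nabla\bar v+au\bar v\bigr)\,\rmd x
\]
on $\mathcal H_0=H^1(\dR^n)$ and $\mathcal H_\nu=H^1(\Omega_+)\oplus H^1(\Omega_-)$, respectively. For $*\in\{0,\nu\}$ define $\tau_*\colon\mathcal H_*\to L_2(\Sigma)$ by
\[
 \tau_0u=\gamma^+u,\qquad \tau_\nu u=\gamma^+u-\gamma^-u.
\]
Let $q\in L_\infty(\Sigma)$ be real. By the trace inequality the form $\fa[u,v]-(q\tau_*u,\tau_*v)$ on $\mathcal H_*$ is closed and bounded below. We denote its self-adjoint operator by $A_{*,q}$ and set
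\[
 A_{\delta,\alpha}:=A_{0,\alpha},\qquad A_{\delta',\beta}:=A_{\nu,1/\beta}.
\]
For smooth $\alpha$ and $\beta$, Green's formula shows that these operators extend the self-adjoint operators of \cite{BGLL}, so the definitions agree. Adding a constant to $a$, we assume that $A_\nu$, hence $A_0$, and the operator $A_{*,q}$ in question have positive lower bounds.

For $x\in\Sigma$, a unit normal $\mathbf n$ at $x$ and a vector $\xi$ tangent to $\Sigma$ at $x$, put
\[
 \ula_{nn}(x)=\mathbf a\mathbf n\cdot\mathbf n,\qquad
 \kappa_0(x,\xi)=\bigl(\ula_{nn}\,\mathbf a\xi\cdot\xi-(\mathbf a\mathbf n\cdot\xi)^2\bigr)^{1/2}.
\]
Let $K_\gamma^\pm$ and $K_\nu^\pm$ solve $\cA u=0$ in $\Omega_\pm$ with given Dirichlet and Neumann data, respectively. Set $P^\pm_{\gamma,\nu}=\nu^\pm K_\gamma^\pm$ and $P^\pm_{\nu,\gamma}=\gamma^\pm K_\nu^\pm$, and let $\widetilde K_\nu\varphi=K_\nu^+\varphi\oplus(-K_\nu^-\varphi)$. We quote the following facts from \cite[Lemma~3.2, Propositions~4.4 and~4.7]{BGLL}.

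\begin{lem}\label{le:known}
The operators $P^\pm_{\gamma,\nu}$, $P^\pm_{\nu,\gamma}$, $(K_\gamma^\pm)^*K_\gamma^\pm$ and $(K_\nu^\pm)^*K_\nu^\pm$ are classical $\psi$do's on $\Sigma$ with the principal symbols $\kappa_0$, $1/\kappa_0$, $\ula_{nn}/(2\kappa_0)$ and $\ula_{nn}/(2\kappa_0^3)$. The sums $P^+_{\gamma,\nu}+P^-_{\gamma,\nu}$ and $P^+_{\nu,\gamma}+P^-_{\nu,\gamma}$ are invertible, and
\begin{equation}\label{neumann}
 A_\nu^{-1}-A_0^{-1}=\widetilde K_\nu\bigl(P^+_{\nu,\gamma}+P^-_{\nu,\gamma}\bigr)^{-1}\widetilde K_\nu^*.
\end{equation}
\end{lem}

\section{Pseudodifferential and commutator methods}\label{sec:psido}

We denote by $N(H)$ the number of negative eigenvalues of a self-adjoint operator $H$, and by $H[u]$ its quadratic form. The class of $\psi$do's with symbols in $S^m_{1,0}$ is called $\Psi^m$. Apart from the elementary calculus, including G\aa rding's inequality and elliptic estimates, we use two results.

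The first is Seeley's theorem \cite{S}: real powers of a positive invertible elliptic classical $\psi$do of non-zero order on a closed manifold are classical $\psi$do's. The second is the commutator theorem of Calder\'on and Coifman--Meyer, see \cite[Section~3.6]{T}:
\begin{equation}\label{calderon}
 \|[P,b]\|_{L_2\to L_2}\le C\|b\|_{\Lip}
\end{equation}
for $P$ in a bounded subset of $\Psi^1$, where $\|b\|_\Lip=\|b\|_\infty+\|\nabla b\|_\infty$.

We begin on the torus $\dT=(\dR/2\pi\mathbb Z)^d$. Let $0<h\le1$, $D=-i\nabla$ and $\|u\|_{t,h}=\|\langle hD\rangle^tu\|$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $P$ in a bounded subset of $\Psi^m$, $m\in\{1,2,3\}$, one has
\begin{equation}\label{comm}
 \|[h^mP,b]u\|_{-2,h}\le Ch\|b\|_\Lip\|u\|_{2,h}.
\end{equation}
To see this, write $P=\sum_{|\gamma|<m}P_\gamma D^\gamma$ with $P_\gamma\in\Psi^1$. The terms $[P_\gamma,b]D^\gamma$ are covered by \eqref{calderon}. By Leibniz' rule the remaining terms are of the form $P_\gamma D^{\gamma'}(D_jb)D^{\gamma''}$ with $|\gamma'|+|\gamma''|\le m-2$, and for these the boundedness of $D_jb$ is enough.

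A family of symmetric $\psi$do's $L=l(x,D)$ on $\dT$ will be called \emph{admissible} if the symbols $l$ are bounded in $S^3_{1,0}$ and $l-p$ satisfies the estimates of $S^2_{1,0}$ uniformly for $|\xi|\ge1$. Here $p$, which depends on $L$, is homogeneous of degree $3$ in $\xi$, and $p\ge c|\xi|^3$ with a common $c>0$.

Let $L$ belong to such a family, let $V$ be real with $\|V\|_\Lip\le C$, and put $H=h^3L-V$. Let $(u_i)$ be an orthonormal basis of eigenfunctions of $H$ with eigenvalues $\lambda_i$. G\aa rding's inequality $L\ge c\langle D\rangle^3-C$ and elliptic estimates give
\begin{equation}\label{apriori}
 \#\{i:\lambda_i\le1\}\le Ch^{-d},\qquad \|u_i\|_{4,h}\le C\quad\text{if }\lambda_i\le1.
\end{equation}
They also give a constant $C_0\ge2+\|V\|_\infty$ such that $H+C_0\ge1$ and the norms $\|(H+C_0)^{\pm1}u\|$ and $\|u\|_{\pm3,h}$ are uniformly equivalent.

\begin{prop}\label{prop:local}
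Let $L$ range over an admissible family, and let $V$ and $b$ be real functions with bounded Lipschitz norms. Assume that $V\ge c_0$ for a fixed $c_0\in(0,1]$. Then, uniformly in these data and in $h\in(0,1]$,
\[
 \Tr\bigl(b\,\mathbf 1_{(-\infty,0)}(H)\bigr)
 =(2\pi h)^{-d}\iint_{p(x,\xi)<V(x)}b(x)\,\rmd x\,\rmd\xi+\rmO(h^{1-d}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a sum rule.} Let $h\le\eta\le1$, and let $g\in C^3(\dR)$ vanish on $[1,\infty)$ and satisfy
\begin{equation}\label{gcond}
 |g'(\lambda)|\le C,\qquad |g'''(\lambda)|\le C(\eta^2+\lambda^2)^{-1},\qquad\lambda\ge-C_0.
\end{equation}
Put $Z(\eta)=\sum_{\lambda_i\le1}(\eta^2+\lambda_i^2)^{-1}$. We claim that, for real $f$ with $\|f\|_\Lip\le C$,
\begin{equation}\label{sumrule}
\begin{split}
 \sum_i\Bigl(d\,g(\lambda_i)(fu_i,u_i)+3g'(\lambda_i)\bigl(f(V+\lambda_i)u_i,u_i\bigr)\Bigr)\qquad\\
 =\rmO\bigl(h^{1-d}+h^2Z(\eta)\bigr).
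\end{split}
\end{equation}

Let $\varphi$ run through the $2d$ functions $\cos x_j$, $\sin x_j$. Then $\sum_\varphi\nabla\varphi\otimes\nabla\varphi$ is the identity matrix. For each $\varphi$ consider the symmetric operators
\[
 X=\tfrac h2(\nabla\varphi\cdot D+D\cdot\nabla\varphi),\qquad
 F=\tfrac12(fX+Xf),\qquad Q=\tfrac{\mathrm i}h[H,\varphi]=\mathrm ih^2[L,\varphi].
\]
Both $F-fX$ and $F-Xf$ have norm $\rmO(h)$, and $\sum_\varphi\frac{\mathrm i}h[F,\varphi]=d\,f$. By Euler's identity $\xi\cdot\nabla_\xi p=3p$ we have $\sum_\varphi XQ=h^3(3L+P)$ with $P$ bounded in $\Psi^2$. Hence \eqref{apriori} yields
\begin{equation}\label{diag}
 \sum_\varphi(Qu_i,Fu_i)=3\bigl(f(V+\lambda_i)u_i,u_i\bigr)+\rmO(h),\qquad\lambda_i\le1.
\end{equation}

Write $B_{ik}=(Bu_k,u_i)$ for the matrix elements of an operator $B$. Then $Q_{ki}=\frac{\mathrm i}h(\lambda_k-\lambda_i)\varphi_{ki}$. With the divided difference $g[\lambda,\lambda']$, equal to $g'(\lambda)$ if $\lambda=\lambda'$, we get
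\begin{equation}\label{identity}
\begin{split}
 \sum_ig(\lambda_i)\bigl(\tfrac{\mathrm i}h[F,\varphi]u_i,u_i\bigr)
 &=\frac{\mathrm i}h\sum_{i,k}\bigl(g(\lambda_i)-g(\lambda_k)\bigr)F_{ik}\varphi_{ki}\\
 &=-\sum_{i,k}g[\lambda_i,\lambda_k]F_{ik}Q_{ki}.
\end{split}
\end{equation}
The sums converge absolutely, because only pairs with $\min\{\lambda_i,\lambda_k\}\le1$ contribute. Decompose
\[
 g[\lambda,\lambda']=\tfrac12\bigl(g'(\lambda)+g'(\lambda')\bigr)+R_g(\lambda,\lambda').
\]
The first part contributes $-\sum_ig'(\lambda_i)\operatorname{Re}(Qu_i,Fu_i)$ to \eqref{identity}. In view of \eqref{diag}, the claim follows once we show
\begin{equation}\label{offsum}
 \sum_{i,k}|R_g(\lambda_i,\lambda_k)|\,|F_{ik}|\,|Q_{ki}|\le Ch^2Z(\eta).
\end{equation}

For $-C_0\le\lambda\le1$ and $\lambda'\ge\lambda$ we have
\begin{equation}\label{trap}
 |R_g(\lambda,\lambda')|\le C\,\frac{\min\{1,\lambda'-\lambda\}^2}{\eta^2+\lambda^2}.
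\end{equation}
If $\lambda'-\lambda\le\frac12(\eta^2+\lambda^2)^{1/2}$, this is the error bound of the trapezoidal rule for $g'$. Otherwise it follows from $|g'|\le C$. Next, for $\lambda_i\le1$,
\begin{align*}
 (H-\lambda_i)fXu_i&=[h^3L,f]Xu_i+f[h^3L,X]u_i-f[V,X]u_i,\\
 (H-\lambda_i)Qu_i&=[h^3L,Q]u_i-[V,Q]u_i.
\end{align*}
Here $h^{-4}[h^3L,X]$ is bounded in $\Psi^3$ and $h^{-5}[h^3L,Q]$ is bounded in $\Psi^4$. By \eqref{comm} and \eqref{apriori}, every term on the right is $\rmO(h)$ in the norm $\|\cdot\|_{-3,h}$. We apply $(H+C_0)^{-1}$ and use that $\min\{1,|\lambda_k-\lambda_i|\}\le C|\lambda_k-\lambda_i|/(\lambda_k+C_0)$ and $F=fX+\rmO(h)$. This gives
\[
 \sum_k\min\{1,|\lambda_k-\lambda_i|\}^2\bigl(|F_{ki}|^2+|Q_{ki}|^2\bigr)\le Ch^2,\qquad\lambda_i\le1.
\]
The summand in \eqref{offsum} is symmetric in $i$ and $k$, so this bound and \eqref{trap} imply \eqref{offsum}.

\emph{Step 2: eigenvalues near zero.} Let $\mathcal N(\eta)=\#\{i:\lambda_i\le1,\ |\lambda_i|\le\eta\}$. Fix $0\le\zeta\in C_0^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. For $h\le\eta\le c_0/4$ we apply \eqref{sumrule} with $f=1$ and $g(\lambda)=-\int_\lambda^\infty\zeta(t/\eta)\,\rmd t$. Since $|g|\le C\eta$, and $V+\lambda\ge c_0/2$ on the support of $g'$, we obtain
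\[
 \mathcal N(\eta)\le C\eta h^{-d}+Ch^2Z(\eta).
\]
For $\eta\ge c_0/4$ this holds by \eqref{apriori}. Given $K\ge1$, let $m_K=\sup_{\eta\ge Kh}\mathcal N(\eta)/\eta$, which is finite. A dyadic decomposition gives $Z(\eta)\le Cm_K/\eta$ for $\eta\ge Kh$. Thus $m_K\le Ch^{-d}+CK^{-2}m_K$ with $C$ independent of $K$. Fixing $K$ large, we find $m_K\le Ch^{-d}$ and therefore
\begin{equation}\label{window}
 \mathcal N(h)\le Ch^{1-d},\qquad Z(h)\le K^2Z(Kh)\le Ch^{-1-d}.
\end{equation}

\emph{Step 3: a recursion.} Put $g_j(\lambda)=(-\lambda)^j\mathbf 1_{(-\infty,0)}(\lambda)$ and
\[
 t_j(b)=\Tr\bigl(b\,g_j(H)\bigr),\qquad
 t_j^0(b)=(2\pi h)^{-d}\iint b\,g_j(p-V)\,\rmd x\,\rmd\xi.
\]
Fix a smooth $\vartheta$ which equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $j=0,1,2$ define $g$ by $g'(\lambda)=(-\lambda)^j\vartheta(\lambda/h)$ and $g(0)=0$. Then \eqref{gcond} holds with $\eta=h$. Moreover, $g'=g_j$ outside $[-h,0]$, and $g=-g_{j+1}/(j+1)+\rmO(h)$. Now \eqref{sumrule} with $f=b/V$ and \eqref{window} give
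\[
 t_j(b)=\Bigl(1+\frac d{3(j+1)}\Bigr)t_{j+1}(b/V)+\rmO(h^{1-d}).
\]
The numbers $t_j^0$ satisfy this recursion without error. Indeed, by homogeneity $\int g_j(p-V)\,\rmd\xi$ equals $V^{j+d/3}j!/\Gamma(j+1+d/3)$ times a function of $x$ that does not depend on $j$. It therefore suffices to prove $t_3(b)=t_3^0(b)+\rmO(h^{1-d})$ for Lipschitz $b$.

\emph{Step 4: evaluation of $t_3$.} With $e_\xi=(2\pi)^{-d/2}e^{\mathrm ix\cdot\xi}$ we have
\begin{equation}\label{t3}
 t_3(b)=\sum_{\xi\in\mathbb Z^d}(g_3(H)e_\xi,be_\xi).
\end{equation}
Let $\Psi=\psi(hD)$, where $\psi$ is smooth, vanishes for $|\xi|\le R$ and equals $1$ for $|\xi|\ge2R$. Fix $R$ so large that $p>V$ for $|\xi|\ge R$ and, by G\aa rding's inequality, $H[\Psi u]\ge\|\Psi u\|^2$. The operator $\Psi$ is bounded in $\Psi^0$, and $h^{-1}\Psi$ is bounded in $\Psi^1$. For $\lambda_i<0$ it follows from \eqref{calderon} and \eqref{apriori} that
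\[
 \|\Psi u_i\|\le\|(H-\lambda_i)\Psi u_i\|=\|[H,\Psi]u_i\|\le Ch.
\]
Hence the terms with $|h\xi|>2R$ in \eqref{t3} add up to $\rmO(h^{1-d})$.

Let $|h\xi|\le2R$, and put $y(x)=p(x,h\xi)-V(x)$, $z=(y+C_0)^{-1}$ and $R_0=(H+C_0)^{-1}$. For Lipschitz $f$,
\[
 (H-y)(fe_\xi)=[h^3L,f]e_\xi+fh^3(l-p)(\cdot,\xi)e_\xi,
\]
and this is $\rmO(h\|f\|_\Lip)$ in the norm $\|\cdot\|_{-3,h}$. Since $(R_0-z)(fe_\xi)=R_0(y-H)(zfe_\xi)$, we get $\|(R_0-z)(fe_\xi)\|\le Ch\|f\|_\Lip$. We use this with $f=e^{\mathrm it'z}$ in Duhamel's formula and obtain
\[
 \|e^{\mathrm itR_0}e_\xi-e^{\mathrm itz}e_\xi\|\le Ch(1+t^2),\qquad t\in\dR.
\]
For $\lambda\ge1-C_0$ we can write $g_3(\lambda)=\Phi((\lambda+C_0)^{-1})$ with a compactly supported, piecewise smooth $\Phi\in C^2(\dR)$. Its Fourier transform is $\rmO(\langle t\rangle^{-4})$, so $\|g_3(H)e_\xi-g_3(y)e_\xi\|\le Ch$. Up to $\rmO(h^{1-d})$, the sum \eqref{t3} thus equals
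\[
 (2\pi)^{-d}\sum_\xi\int b\,g_3\bigl(p(x,h\xi)-V\bigr)\,\rmd x.
\]
This is a Riemann sum of a compactly supported Lipschitz function, and it differs from $t_3^0(b)$ by $\rmO(h^{1-d})$.
\end{proof}

In the rest of this section $L$ is a self-adjoint classical $\psi$do of order $3$ on $\Sigma$ with principal symbol $p>0$. For a real function $V$ on $\Sigma$ we put
\begin{equation}\label{W}
\begin{gathered}
 W(V)=(2\pi)^{-d}\vol\{(x,\xi)\in T^*\Sigma:p(x,\xi)<V(x)\}=\int_\Sigma\omega V_+^{d/3}\,\rmd\sigma,\\
 \omega(x)=\frac1{d(2\pi)^d}\int_{|\xi|=1}p(x,\xi)^{-d/3}\,\rmd S(\xi).
\end{gathered}
\end{equation}
Balls $B(x,t)$ refer to the geodesic distance on $\Sigma$, truncated at $1$. The next proposition allows $V$ to vanish. The function $\ell$ is the length over which $V$ varies, and $\varrho$ is the local frequency.

\begin{prop}\label{prop:multi}
Let $V\colon\Sigma\to\dR$ and $\ell\colon\Sigma\to(0,1]$ be Lipschitz, set $\varrho=(|V|+\ell^{-3})^{1/3}$, and assume that
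\begin{equation}\label{scale}
 |\nabla\ell|\le C_1,\qquad \ell\,|\nabla V|\le C_1\varrho^3\qquad\text{almost everywhere}.
\end{equation}
Then, with $C$ depending only on $\Sigma$, $L$ and $C_1$,
\[
 |N(L-V)-W(V)|\le C\int_\Sigma\varrho^{d-1}\ell^{-1}\,\rmd\sigma.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a partition and a weight.} By \eqref{scale}, $|\nabla\log\varrho^3|\le4C_1/\ell$. We can therefore fix $\varepsilon\le1/(10C_1)$, depending only on $\Sigma$ and $C_1$, with the following properties. Each ball $B(x,3\varepsilon\ell(x))$ lies well inside a normal coordinate patch, and on this ball
\[
 \tfrac12\le\ell/\ell(x)\le2,\qquad\tfrac12\le\varrho/\varrho(x)\le2,\qquad|V-V(x)|\le\tfrac14\varrho(x)^3.
\]
Choose a maximal family of points $x_j$ such that, with $\ell_j=\varepsilon\ell(x_j)$, the balls $B(x_j,\ell_j/20)$ are disjoint. Then the balls $B(x_j,\ell_j/9)$ cover $\Sigma$, and each $B(x_j,3\ell_j)$ meets a bounded number of the others. There are real $\chi_j\in C_0^\infty(B(x_j,\ell_j/5))$ with $\sum\chi_j^2=1$ and $|\nabla^m\chi_j|\le C_m\ell_j^{-m}$. Put
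\[
 \varrho_j=\varrho(x_j),\qquad h_j=\frac1{\varrho_j\ell(x_j)}\le1,\qquad
 w_j=(h_j\varrho_j^3)^{-1/2},\qquad w=\sum_jw_j\chi_j^2.
\]
The operator $H=w(L-V)w$ satisfies $N(H)=N(L-V)$. Since
\[
 \mathcal E:=\sum_jh_j^{1-d}\le C\int_\Sigma\varrho^{d-1}\ell^{-1}\,\rmd\sigma,
\]
it is enough to show that $N(H)=W(V)+\rmO(\mathcal E)$.

The chart $y\mapsto\exp_{x_j}(\ell_jy)$ identifies $\{|y|<3\}\subset\dT$ with $B(x_j,3\ell_j)$. We identify the corresponding $L_2$-spaces unitarily, using the square root of the Jacobian. In this chart $w/w_j$ is bounded away from zero, and $w/w_j$ and all $\chi_i$ are bounded with all derivatives, uniformly in $j$. We have
\[
 H=h_j^{-1}\bigl(h_j^3\widetilde L_j-\widetilde V_j\bigr),\qquad
 \widetilde L_j=\ell(x_j)^3\frac w{w_j}L\frac w{w_j},\qquad
 \widetilde V_j=\frac{w^2V}{w_j^2\varrho_j^3}.
\]
Fix real $\psi,\psi_1\in C^\infty(\dT)$ with $\psi^2+\psi_1^2=1$, such that $\psi=1$ for $|y|\le2$ and $\psi$ is supported in $|y|<3$. Then the operators $\psi\widetilde L_j\psi+\psi_1\langle D\rangle^3\psi_1$ belong to a fixed admissible family. Indeed, if $l$ is the symbol of $L$ in normal coordinates at $x_j$, then $\ell_j^3L$ has the symbol $\ell_j^3l(\ell_jy,\xi/\ell_j)$ in the variable $y$. For $|\xi|\ge1$ this differs from $p(\ell_jy,\xi)$ by a symbol bounded in $S^2_{1,0}$. The frequencies $|\xi|\le2$ contribute a kernel which is bounded in $C^\infty$.

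\emph{Step 2: the localization error.} For $u$ supported in $B(x_j,2\ell_j)$ let $e_j[u]=h_j\|u\|_{1,h_j}^2$, the norm being taken in the $j$th chart. We claim that there is a constant $B$ such that
\begin{equation}\label{ims}
 \Bigl|H[u]-\sum_jH[\chi_ju]\Bigr|\le B\sum_je_j[\chi_ju],\qquad u\in H^3(\Sigma).
\end{equation}
The difference on the left equals $\sum_{i,m}(\mathcal D\chi_i^2u,\chi_m^2u)$, where
\[
 \mathcal D=\tfrac12\sum_j[\chi_j,[\chi_j,wLw]].
\]

Suppose first that $\dist(x_i,x_m)\le\max\{\ell_i,\ell_m\}$. Each $i$ has boundedly many such neighbours $m$. For them $h_m$ is comparable with $h_i$, and $\chi_m$ is supported in $B(x_i,2\ell_i)$. In the $i$th chart $h_i^{-2}\chi_m\mathcal D\chi_i$ is bounded in $\Psi^1$, since it consists of boundedly many double commutators of $\psi\widetilde L_i\psi$. The corresponding term is therefore at most
\[
 Ch_i\|\chi_iu\|_{1,h_i}\|\chi_mu\|\le C\bigl(e_i[\chi_iu]+e_m[\chi_mu]\bigr).
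\]

For all other pairs, $\dist(x,x')\ge c\max\{\ell(x),\ell(x')\}$ whenever $\chi_i(x)\chi_m(x')\ne0$. Off the diagonal the kernel of $L$ is $\rmO(\dist(x,x')^{-d-3})$, so that of $\mathcal D$ is $\rmO(w(x)w(x')\dist(x,x')^{-d-3})$. Using $2|wu(x)||wu(x')|\le|wu(x)|^2+|wu(x')|^2$, we bound the sum over these pairs by
\[
 C\int_\Sigma\ell^{-3}w^2|u|^2\,\rmd\sigma\le C\sum_jh_j^2\|\chi_ju\|^2.
\]
This proves \eqref{ims}.

\emph{Step 3: model operators.} On $\dT$ define $H_j=h_j^{-1}(h_j^3L_j-V_j)$, where
\[
 L_j=\psi\widetilde L_j\psi+\psi_1\langle D\rangle^3\psi_1+Bh_j\Delta,\qquad
 V_j=\psi^2\widetilde V_j+\psi_1^2\varrho_j^{-3}V(x_j)+Bh_j^2.
\]
The $L_j$ belong to a fixed admissible family, $\|V_j\|_\Lip\le C$, and
\begin{equation}\label{model}
 H_j[\chi_ju]=H[\chi_ju]-Be_j[\chi_ju].
\end{equation}
Let $\Pi_j(t)=\mathbf 1_{(-\infty,t)}(H_j)$. Uniformly for $|t|\le1$ we have
\begin{equation}\label{localweyl}
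 \Tr\bigl(\chi_j^2\Pi_j(t)\bigr)=\int_\Sigma\chi_j^2\,\omega V_+^{d/3}\,\rmd\sigma+\rmO(h_j^{1-d}).
\end{equation}
To verify this, fix a small $h_0>0$. If $h_j\ge h_0$, the trace and the integral are both bounded, the former by \eqref{apriori}. If $h_j<h_0$, then $|V(x_j)|=(1-h_j^3)\varrho_j^3$, so $V$ has one sign on $B(x_j,3\ell_j)$ and $|V|\ge\varrho_j^3/2$ there. If the sign is negative, then $V_j+h_jt\le-c$ on $\dT$, and the trace and the integral vanish. If it is positive, then $V_j+h_jt\ge c$, and Proposition~\ref{prop:local} applies to this potential. On the support of $\chi_j$ it equals $\widetilde V_j+\rmO(h_j)$. The factor $(w/w_j)^2$ cancels in the phase space volume, and \eqref{localweyl} follows.

\emph{Step 4: eigenvalue sums.} For $|t|\le1$ put
\[
 S(t)=\Tr(H-t)_-,\qquad S_j(t)=\Tr\bigl(\chi_j(H_j-t)_-\chi_j\bigr).
\]
By \eqref{ims} and \eqref{model},
\[
 t\|u\|^2-H[u]\le\sum_j\bigl((H_j-t)_-\chi_ju,\chi_ju\bigr).
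\]
Summing over the eigenfunctions of $H$ with eigenvalue below $t$ gives $S(t)\le\sum_jS_j(t)$.

For the opposite bound, the operator $\Gamma=\sum_j\chi_j\Pi_j(t)\chi_j$ in $L_2(\Sigma)$ satisfies $0\le\Gamma\le1$, whence $S(t)\ge\Tr((t-H)\Gamma)$. If $u$ is a normalized eigenfunction of $H_j$ with eigenvalue $\lambda<t$, then \eqref{model} and \eqref{apriori} show that
\[
 H[\chi_ju]=\lambda\|\chi_ju\|^2-\tfrac12h_j^2\bigl([\chi_j,[\chi_j,L_j]]u,u\bigr)+Be_j[\chi_ju]
 =\lambda\|\chi_ju\|^2+\rmO(h_j).
\]
The rank of $\Pi_j(t)$ is $\rmO(h_j^{-d})$. Altogether, $S(t)=\sum_jS_j(t)+\rmO(\mathcal E)$.

Finally,
\[
 S(0)-S(-1)\le N(H)\le S(1)-S(0),
\]
and $S_j(t+1)-S_j(t)=\int_t^{t+1}\Tr(\chi_j^2\Pi_j(t'))\,\rmd t'$ for $t=-1,0$. By \eqref{localweyl}, both bounds for $N(H)$ equal $W(V)+\rmO(\mathcal E)$.
\end{proof}

To estimate the integral in Proposition~\ref{prop:multi} we need a known fact on roots of functions \cite{CJS,GG}. We include a proof of the version used here.

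\begin{lem}\label{le:root}
Let $r>1$. Then $\int_{\{v\ne0\}}|\nabla v|\,|v|^{1/r-1}\,\rmd\sigma$ is bounded for real $v$ in a bounded subset of $\cC^r(\Sigma)$.
\end{lem}

\begin{proof}
Using charts, cut-off functions and Fubini's theorem, we may assume that $v\in\cC^r(\dR)$ is supported in a fixed interval. Let $m$ be the largest integer below $r$, and set $b(t)=\max_{0\le j\le m}|v^{(j)}(t)|^{1/(r-j)}$. By Taylor's formula there is a fixed $\varepsilon>0$ such that
\[
 |v^{(j)}-v^{(j)}(t)|\le\tfrac12b(t)^{r-j}\quad\text{on }I_t=(t-\varepsilon b(t),t+\varepsilon b(t)),\qquad0\le j\le m.
\]
Let $v(t)\ne0$. If the maximum defining $b(t)$ is attained at $j=0$, the integrand is bounded on $I_t$. If it is attained at some $j\ge1$, then $v^{(j)}$ has no zero in $I_t$, so $v$ has at most $m$ intervals of monotonicity there. The integral over $I_t$ is then at most $C\sup_{I_t}|v|^{1/r}\le Cb(t)$. In both cases it is at most $C|I_t|$. Every compact subset of $\{v\ne0\}$ is covered by finitely many $I_t$ with overlap at most two, and these lie in a fixed bounded interval.
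\end{proof}

\begin{prop}\label{prop:pencil}
Let $r>0$ and $\theta=\min\{1,r,dr/(r+3)\}$. Uniformly for real $v$ in a bounded subset of $\cC^r(\Sigma)$ and $0<s\le1$,
\[
 N(sL-v)=s^{-d/3}W(v)+\rmO\bigl(s^{-(d-\theta)/3}\bigr).
\]
If in addition $|v|\ge c>0$, the same is true with $\theta=\min\{1,r\}$.
\end{prop}

\begin{proof}
\emph{The case $r>1$.} Fix a small $t_0>0$, depending on $\Sigma$. Let $\ell(x)$ be the largest $t\in(0,t_0]$ such that
\begin{equation}\label{stop}
 t\sup_{B(x,t)}|\nabla v|+t^r\le\inf_{B(x,t)}|v|+st^{-3}.
\end{equation}
This condition passes from a ball to any ball of smaller radius contained in it, so $|\nabla\ell|\le1$. Put $V=v/s$ and $U=|v|+s\ell^{-3}=s\varrho^3$. By \eqref{stop}, the hypothesis \eqref{scale} holds with $C_1=1$. Moreover, $|v|\le2U(x)$ on $B(x,\ell(x))$, and
\begin{equation}\label{Ulow}
 U\ge\max\{\ell^r,s\ell^{-3}\}\ge s^{r/(r+3)}.
\end{equation}
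Writing $\ell=\ell(x)$, we also have
\begin{equation}\label{Uup}
 U(x)\le C\ell\sup_{B(x,\ell)}|\nabla v|+C\ell^r
 \le C\ell^{1-d}\int_{B(x,\ell/2)}|\nabla v|\,\rmd\sigma+C\ell^r.
\end{equation}
The first inequality is trivial if $\ell=t_0$, and otherwise it follows from equality in \eqref{stop}. For the second, approximate $\nabla v$ in normal coordinates by its Taylor polynomial, with error $\rmO(\ell^{r-1})$, and use the equivalence of norms on polynomials of bounded degree. In particular, $U\le C$.

We multiply \eqref{Uup} by $U(x)^{1/r-1}/\ell$. Since $1/r-1<0$ and $\nabla v=0$ almost everywhere on $\{v=0\}$, this gives
\[
 \frac{U(x)^{1/r}}{\ell(x)}\le C+\frac C{\ell(x)^d}\int_{B(x,\ell(x)/2)\cap\{v\ne0\}}|\nabla v|\,|v|^{1/r-1}\,\rmd\sigma.
\]
On $B(x,\ell(x)/2)$ the function $\ell$ is comparable with $\ell(x)$. Fubini's theorem and Lemma~\ref{le:root} therefore yield $\int U^{1/r}\ell^{-1}\,\rmd\sigma\le C$, and so
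\[
 \int_\Sigma\varrho^{d-1}\ell^{-1}\,\rmd\sigma\le Cs^{-\frac{d-1}3}\sup_\Sigma U^{\frac{d-1}3-\frac1r}.
\]
If $(d-1)r\ge3$, the right-hand side is $\rmO(s^{-(d-1)/3})$. Otherwise it is $\rmO(s^{-d/(r+3)})$ by \eqref{Ulow}. In both cases this is $\rmO(s^{-(d-\theta)/3})$, and Proposition~\ref{prop:multi} gives the assertion.

\emph{The case $r\le1$.} For $0<\varepsilon\le1$, mollification provides functions $v^-\le v\le v^+$ with $|v^\pm-v|\le C\varepsilon^r$ and $|\nabla v^\pm|\le C\varepsilon^{r-1}$. By monotonicity it suffices to estimate $N(L-V)$ for $V=v^\pm/s$. We have
\begin{equation}\label{Werr}
 |W(V)-s^{-d/3}W(v)|\le Cs^{-d/3}\varepsilon^{r\min\{1,d/3\}}.
\end{equation}
Let $K=C\varepsilon^{r-1}/s\ge1$ be a bound for $|\nabla V|$, and put
\[
 U=|V|+K^{3/4},\qquad\ell=\min\{1,U/K\}.
\]
Then $|\nabla\ell|\le1$. If $|V|\ge K^{3/4}$, then $K\ell\le2|V|$, and otherwise $K\ell\le16\ell^{-3}$. Thus \eqref{scale} holds. Since $\ell\ge K^{-1/4}$, we have $\varrho^3\le U$ and
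\begin{equation}\label{integrand}
 \varrho^{d-1}\ell^{-1}\le U^{(d-1)/3}+KU^{(d-4)/3}.
\end{equation}

For $d\le3$ take $\varepsilon=s^{1/(r+3)}$. Then $K=C\varepsilon^{-4}$ and $K^{3/4}\le U\le C/s$, so \eqref{Werr} and \eqref{integrand} are $\rmO(s^{-d/(r+3)})$. For $d\ge4$ take $\varepsilon=s^{1/3}$. Then $U\le C/s$, and both are $\rmO(s^{-(d-r)/3})$. These are the required bounds.

If $|v|\ge c$, we may assume $r\le1$. For $\varepsilon=s^{1/3}$ the function $U$ is then comparable with $1/s$, so this choice works for every $d$.
\end{proof}

\section{Krein-type formulae}\label{sec:krein}

Fix $*\in\{0,\nu\}$. In this section we relate $G=A_{*,q}^{-1}-A_*^{-1}$ to the operators of Proposition~\ref{prop:pencil}. For $s>0$ let $n_\pm(s,G)$ be the number of eigenvalues of $\pm G$ larger than $s$.

Define $Y\colon L_2(\Sigma)\to\mathcal H_*$ by
\[
 \fa[Y\varphi,u]=(\varphi,\tau_*u),\qquad u\in\mathcal H_*,
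\]
and put $M=\tau_*Y\ge0$. The map $Y$ is injective because $\tau_*$ has dense range. As a map into $L_2(\dR^n)$ it has the adjoint $Y^*=\tau_*A_*^{-1}$. Green's formula shows that
\begin{alignat*}{3}
 M&=(P^+_{\gamma,\nu}+P^-_{\gamma,\nu})^{-1},\qquad&Y\varphi&=K_\gamma^+M\varphi\oplus K_\gamma^-M\varphi\qquad&&\text{if }*=0,\\
 M&=P^+_{\nu,\gamma}+P^-_{\nu,\gamma},&Y\varphi&=\widetilde K_\nu\varphi&&\text{if }*=\nu.
\end{alignat*}
By Lemma~\ref{le:known}, $M$ is a $\psi$do of order $-1$, and $L:=(Y^*Y)^{-1}$ is a positive classical $\psi$do of order $3$ with the principal symbol
\begin{equation}\label{symbol}
 p=4\kappa_0^3/\ula_{nn}\quad\text{if }*=0,\qquad p=\kappa_0^3/\ula_{nn}\quad\text{if }*=\nu.
\end{equation}
We put $\Lambda=L^{1/3}$. None of these operators depends on $q$. The following is the standard form version of \cite[Corollary~4.5 and Proposition~4.6]{BGLL}.

\begin{prop}\label{prop:krein}
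Let $q\in L_\infty(\Sigma)$ be real. Then $1-Mq$ is boundedly invertible, and $G=YTY^*$ with
\begin{equation}\label{T}
 T=q(1-Mq)^{-1}=q+qM^{1/2}\bigl(1-M^{1/2}qM^{1/2}\bigr)^{-1}M^{1/2}q.
\end{equation}
The operator $G$ is compact, and $n_\pm(s,G)=N(sL\mp T)$.
\end{prop}

\begin{proof}
If $\varphi=Mq\varphi$, then $u=Yq\varphi$ satisfies $\tau_*u=\varphi$ and $A_{*,q}u=0$, so $\varphi=0$. As $M$ is compact, $1-Mq$ is invertible, and hence so is $1-M^{1/2}qM^{1/2}$.

For $u=A_{*,q}^{-1}f$ the definition of the form gives $u=A_*^{-1}f+Yq\tau_*u$. Applying $\tau_*$ we find $\tau_*u=(1-Mq)^{-1}Y^*f$, which proves $G=YTY^*$. Finally, $Y=JL^{-1/2}$ with an isometry $J$. Thus $G$ and $L^{-1/2}TL^{-1/2}$ have the same non-zero eigenvalues, and the variational principle gives the last assertion.
\end{proof}

The second term in \eqref{T} is non-local and does not become small as $s\to0$. We remove it by a congruence, which preserves the number of negative eigenvalues.

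\begin{prop}\label{prop:reduce}
Let $q\in L_\infty(\Sigma)$ be real. There are $B,C,s_0>0$ such that, for $s=h^3\le s_0$,
\begin{align*}
 n_\pm(s,G)&\ge N\bigl(s(L+B\Lambda^2)\mp q+Bhq^2\bigr)-C,\\
 n_\pm(s,G)&\le N\bigl(s(L-B\Lambda^2)\mp q-Bhq^2\bigr)+C.
\end{align*}
The constants can be chosen uniformly for $\|q\|_\infty\le(2\|M\|)^{-1}$.
\end{prop}

\begin{proof}
Put $v=\pm q$. By \eqref{T} and $M\le C\Lambda^{-1}$ there is $b>0$ such that
\[
 sL-v-b\,v\Lambda^{-1}v\le sL\mp T\le sL-v+b\,v\Lambda^{-1}v.
\]
The number $b$ can be taken independent of $q$ when $\|q\|_\infty\le(2\|M\|)^{-1}$, and all later choices depend only on $b$ and a bound for $\|q\|_\infty$.

Let $B=12b$, let $\mu\ge\max\{1,B\}$, and put $E=\Lambda^{-1}\mathbf 1_{(\mu,1/h]}(\Lambda)$. Then $\Lambda^{-1}\le E+h+E_0$, where $E_0=\Lambda^{-1}\mathbf 1_{(0,\mu]}(\Lambda)$ has finite rank independent of $h$. Up to this rank, $n_\pm(s,G)$ lies between $N(P_1)$ and $N(P_{-1})$, where
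\[
 P_\epsilon=sL-v+\epsilon b(vEv+hv^2),\qquad\epsilon\in\{1,-1\}.
\]

Set $Z_\epsilon=s(\Lambda^3+\epsilon B\Lambda^2)$ and $H_\epsilon=Z_\epsilon-v+\epsilon Bhv^2$. On the range of $E$ we have $\Lambda\ge B$ and $s\Lambda^3\le1$, so $Z_\epsilon EZ_\epsilon\le4s\Lambda^2$. From $v=Z_\epsilon-H_\epsilon+\epsilon Bhv^2$ we obtain
\[
 vEv\le3H_\epsilon EH_\epsilon+12s\Lambda^2+3B^2h^2v^4.
\]
For small $h$ it follows that
\begin{equation}\label{PH}
 P_1\le H_1+3bH_1EH_1,\qquad P_{-1}\ge H_{-1}-3bH_{-1}EH_{-1}.
\end{equation}

For small $h$ the operators $EH_\epsilon$ and $E^{1/2}H_\epsilon E^{1/2}$ have norm at most $(3+\|q\|_\infty)/\mu$. Fix $\mu$ so that this number is less than $1/(3b)$. Since the range of $E$ consists of smooth functions, $U_\epsilon=1+3\epsilon bEH_\epsilon$ maps $H^3(\Sigma)$ bijectively onto itself. With $f=E^{1/2}H_\epsilon u$,
\[
 H_\epsilon[U_\epsilon u]=H_\epsilon[u]+6\epsilon b\|f\|^2+9b^2\bigl(E^{1/2}H_\epsilon E^{1/2}f,f\bigr),
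\]
and the last term has modulus at most $3b\|f\|^2$. Hence \eqref{PH} gives $P_1[u]\le H_1[U_1u]$ and $P_{-1}[u]\ge H_{-1}[U_{-1}u]$. We conclude that $N(P_1)\ge N(H_1)$ and $N(P_{-1})\le N(H_{-1})$.
\end{proof}

\section{Spectral asymptotics for resolvent differences}\label{sec:main}

We now prove the main results, under the assumptions of Section~\ref{sec:op} and with $d=n-1$. We start with the $\delta$-interaction.

\begin{thm}\label{th:delta}
Let $r>0$, let $\alpha\in\cC^r(\Sigma)$ be real, and put $\theta=\min\{1,r,dr/(r+3)\}$ and
\[
 C^\pm_{\delta,\alpha}=\frac1{d(2\pi)^d}\int_\Sigma\int_{|\xi|=1}
 \Bigl(\frac{\ula_{nn}(x)\,\alpha_\pm(x)}{4\kappa_0(x,\xi)^3}\Bigr)^{d/3}\rmd S(\xi)\,\rmd\sigma(x).
\]
Then $G_{\delta,\alpha}=A_{\delta,\alpha}^{-1}-A_0^{-1}$ has the following properties.
\begin{itemize}
\item[\rm(i)] As $s\to0$,
\[
 n_\pm(s,G_{\delta,\alpha})=C^\pm_{\delta,\alpha}s^{-d/3}+\rmO\bigl(s^{-(d-\theta)/3}\bigr).
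\]
\item[\rm(ii)] With $C_{\delta,\alpha}=(C^+_{\delta,\alpha}+C^-_{\delta,\alpha})^{3/d}$,
\[
 s_k(G_{\delta,\alpha})=C_{\delta,\alpha}k^{-3/d}+\rmO\bigl(k^{-(3+\theta)/d}\bigr),\qquad k\to\infty.
\]
In particular, \eqref{sharp} holds if $n\ge3$ and $r\ge\max\{1,3/(n-2)\}$.
\item[\rm(iii)] If $\alpha$ has no zeros, then {\rm(i)} and {\rm(ii)} hold with $\theta=\min\{1,r\}$.
\end{itemize}
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:reduce} with $*=0$ and $q=\alpha$. The operators $L+B\Lambda^2$ and $L-B\Lambda^2$ have the principal symbol \eqref{symbol}. For $\epsilon\in\{1,-1\}$ the functions $v=\pm\alpha+\epsilon Bh\alpha^2$ stay bounded in $\cC^r(\Sigma)$ as $h\to0$, and in case (iii) they stay away from zero. Since $v=\pm\alpha(1+\rmO(h))$, formula \eqref{W} gives $W(v)=C^\pm_{\delta,\alpha}+\rmO(s^{1/3})$. Now (i), with either value of $\theta$, follows from Proposition~\ref{prop:pencil}.

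If $\alpha\equiv0$, then (ii) is trivial. Otherwise $C'=C^+_{\delta,\alpha}+C^-_{\delta,\alpha}$ is positive, and the number of singular values above $s$ is $C's^{-d/3}(1+\rmO(s^{\theta/3}))$. Letting $s$ tend to $s_k$ from both sides gives $k=C's_k^{-d/3}(1+\rmO(s_k^{\theta/3}))$. Therefore $s_k=(C'/k)^{3/d}(1+\rmO(k^{-\theta/d}))$.
\end{proof}

The second theorem deals with the $\delta'$-interaction. It is stated in terms of $q=1/\beta$. A zero of $q$ is a point at which the two sides of $\Sigma$ are decoupled.

\begin{thm}\label{th:prime}
Let $q\in L_\infty(\Sigma)$ be real.
\begin{itemize}
\item[\rm(i)] If $q\in\cC^r(\Sigma)$, then all assertions of Theorem~\ref{th:delta} hold for $A_{\nu,q}^{-1}-A_\nu^{-1}$, with $\alpha$ replaced by $4q$ in the hypotheses and the constants.
\item[\rm(ii)] Without further assumptions on $q$,
\[
 s_k\bigl(A_{\nu,q}^{-1}-A_0^{-1}\bigr)=C_{\delta'}k^{-2/d}+\rmO\bigl(k^{-3/d}\bigr),\qquad k\to\infty,
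\]
where
\[
 C_{\delta'}^{d/2}=\frac1{d(2\pi)^d}\int_\Sigma\int_{|\xi|=1}\Bigl(\frac{\ula_{nn}}{2\kappa_0^2}\Bigr)^{d/2}\rmd S\,\rmd\sigma.
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) The proof of Theorem~\ref{th:delta} applies with $*=\nu$. The factor $4$ comes from \eqref{symbol}.

(ii) By \eqref{neumann} and Proposition~\ref{prop:krein}, the difference equals $Y(M^{-1}+T)Y^*$. It is non-negative, because the form of $A_{\nu,q}$ extends that of $A_0$. Its singular values $s_k$ are thus the eigenvalues of $P+L^{-1/2}TL^{-1/2}$, where $P=L^{-1/2}M^{-1}L^{-1/2}$ is a positive $\psi$do with the principal symbol $\ula_{nn}/(2\kappa_0^2)$.

Proposition~\ref{prop:pencil}, applied to the operator $P^{-3/2}$ and $v=1$, shows that the eigenvalues of $P$ satisfy $\mu_k=C_{\delta'}k^{-2/d}+\rmO(k^{-3/d})$. Since $T$ is bounded, $\pm L^{-1/2}TL^{-1/2}\le CP^{3/2}$. The functions $t\pm Ct^{3/2}$ are increasing for small $t>0$. By the min-max principle there is a $k_0$ such that
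\[
 \mu_{k+k_0}-C\mu_{k+k_0}^{3/2}\le s_k\le\mu_k+C\mu_k^{3/2},
\]
and the assertion follows.
\end{proof}

The last theorem shows that the term $dr/(r+3)$ in $\theta$ is necessary. The reason is that the Weyl term counts the positive part of a rapidly oscillating function in full, whereas for the operator the oscillations largely cancel.

\begin{thm}\label{th:opt}
Let $*\in\{0,\nu\}$, let $W$ be defined by \eqref{W} and \eqref{symbol}, and let $\phi$ be a positive function on $(0,1]$. In each of the following cases there is a real function $q$ of the stated class such that $A_{*,q}$ has a positive lower bound and, along a sequence $s_j\to0$ and for both signs,
\[
 \frac{W(\pm q)s_j^{-d/3}-n_\pm\bigl(s_j,A_{*,q}^{-1}-A_*^{-1}\bigr)}{\phi(s_j)}\longrightarrow+\infty.
\]
\begin{itemize}
\item[\rm(i)] $q\in\cC^r(\Sigma)$, if $r>0$, $(n-2)r<3$ and $\phi(s)=\rmo(s^{-d/(r+3)})$.
\item[\rm(ii)] $q\in C^\infty(\Sigma)$, if $n=2$ and $\phi(s)=\rmO(s^{-\varepsilon})$ for every $\varepsilon>0$.
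\end{itemize}
\end{thm}

\begin{proof}
Put $r_j=r$ in case (i) and $r_j=j$ in case (ii). In both cases $dr_j/(r_j+3)<1$ and $\phi(s)=\rmo(s^{-d/(r_j+3)})$ for each $j$. Choose pairwise disjoint closed cubes $Q_1,Q_2,\dots$ in a compact part of one coordinate patch, and a real $\Phi\in C_0^\infty((0,1)^d)$, $\Phi\not\equiv0$. Divide $Q_j$ into cubes $z+[0,\ell_j]^d$ and set
\[
 q_j(x)=\delta_j\ell_j^{r_j}\sum_z(\partial_1\Phi)\Bigl(\frac{x-z}{\ell_j}\Bigr),\qquad
 s_j=\ell_j^{r_j+3},\qquad q=\sum_jq_j.
\]
The numbers $\delta_1,\ell_1,\delta_2,\ell_2,\ldots\in(0,1)$ will be chosen in this order.

Let $B$ be the uniform constant of Proposition~\ref{prop:reduce}. We have $\|q_j\|_{\cC^{r_j}}\le C_j\delta_j$ independently of $\ell_j$. By taking $\delta_j$ small we can therefore ensure that
\begin{equation}\label{small}
 \|q_j\|_{\cC^{r_j}}\le2^{-j}(2\|M\|)^{-1},\qquad|q_j|+Bq_j^2\le\min_{i<j}s_i.
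\end{equation}
Then $q$ has the required regularity and $\|q\|_\infty\le(2\|M\|)^{-1}$. Since $\|\tau_*u\|^2\le\|M\|\fa[u,u]$, the operator $A_{*,q}$ has a positive lower bound.

Fix $j$, and write $\delta$, $\ell$ and $s=h^3$ for $\delta_j$, $\ell_j$ and $s_j$. The constants $c_j,C_j>0$ below do not depend on $\delta$, $\ell$ or later choices. Let $q'=\sum_{i<j}q_i$ and
\[
 v=\pm q_j+Bhq_j^2,\qquad v'=\pm q'+Bh(q')^2.
\]
Choose real smooth $\chi,\chi'$ with $\chi^2+(\chi')^2=1$, such that $\chi=1$ on $Q_j$ and $\chi'=1$ on $Q_1\cup\dots\cup Q_{j-1}$. The error made by localizing a third-order $\psi$do with these functions is of order $1$. Hence, for $L'=L-C_j\Lambda^2$ with $C_j$ large,
\[
 L-B\Lambda^2-1\ge\chi L'\chi+\chi'L'\chi'.
\]
The term $-1$ absorbs the functions $q_i$ with $i>j$, by \eqref{small} and the disjointness of their supports. For $s\le s_0$, Proposition~\ref{prop:reduce} now gives
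\begin{equation}\label{split}
 n_\pm(s,G)\le N(sL'-v)+N(sL'-v')+C.
\end{equation}

The function $q'$ is smooth and already fixed. Proposition~\ref{prop:pencil} with regularity $r_j+1$ shows that, as $\ell\to0$,
\[
 N(sL'-v')=s^{-d/3}W(\pm q')+\rmo\bigl(s^{-d/(r_j+3)}\bigr)=s^{-d/3}W(\pm q')+\rmo(\ell^{-d}).
\]
The function $q_j$ is the $x_1$-derivative of a function of size $\rmO(\delta\ell^{r_j+1})$. Integration by parts, interpolation and Young's inequality give, for every $\varepsilon>0$,
\[
 s^{-1}(vu,u)\le C\delta\ell^{-2}\|u\|\,\|u\|_{H^1}+C\delta^2\ell^{-3}\|u\|^2
 \le\varepsilon\|u\|_{H^{3/2}}^2+C_\varepsilon\delta^{3/2}\ell^{-3}\|u\|^2.
\]
By G\aa rding's inequality, $N(sL'-v)\le C_j(1+\delta^{d/2}\ell^{-d})$. On the other hand, $\partial_1\Phi$ takes both signs, so $s^{-d/3}W(\pm q_j)\ge c_j\delta^{d/3}\ell^{-d}$. Since $W(\pm q)\ge W(\pm q')+W(\pm q_j)$, we infer from \eqref{split} that
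\[
 s^{-d/3}W(\pm q)-n_\pm(s,G)\ge\bigl(c_j\delta^{d/3}-C_j\delta^{d/2}-\rmo(1)\bigr)s^{-d/(r_j+3)}.
\]
We first fix $\delta$ so small that \eqref{small} holds and $c_j\delta^{d/3}>C_j\delta^{d/2}$. We then take $\ell$ so small that $s\le\min\{s_0,1/j\}$ and the right-hand side exceeds $j\phi(s)$.
\end{proof}

The upper limit $\theta=1$ is imposed by multiplicities, as in the usual Weyl law.

\begin{ex}\label{ex:sphere}
For $\cA=-\Delta+a$ one has $\ula_{nn}=1$ and $\kappa_0=|\xi|$. With $\omega_d$ the volume of the unit ball in $\dR^d$,
\[
 C^\pm_{\delta,\alpha}=\frac{\omega_d}{(2\pi)^d4^{d/3}}\int_\Sigma\alpha_\pm^{d/3}\,\rmd\sigma.
\]
Let $\Sigma$ be the unit sphere, and let $a$ and $\alpha\ne0$ be constant. Then $L$ and $M$ act as scalars on the spherical harmonics of degree $m$, of order $m^3$ and $m^{-1}$, respectively. By Proposition~\ref{prop:krein}, $G_{\delta,\alpha}$ has an eigenvalue of modulus comparable with $m^{-3}$ and of multiplicity at least $cm^{d-1}$. The counting function thus has jumps of size at least $cs^{-(d-1)/3}$, and its remainder is not $\rmo(s^{-(d-1)/3})$.
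\end{ex}

\begin{remark}
The inversion in the proof of Theorem~\ref{th:delta}\,(ii) can be reversed, so Theorem~\ref{th:opt} and Example~\ref{ex:sphere} also limit the remainder for the singular values. If $n\le4$ or $r\ge1$, then $\theta=\min\{1,dr/(r+3)\}$, and the exponent in \eqref{main} is therefore the best possible for the class $\cC^r$. Theorem~\ref{th:opt}\,(ii) with $\phi=1$ gives, on every smooth closed curve in $\dR^2$, a smooth $\alpha$ for which \eqref{sharp} fails. For $n\ge5$ and $r<1$ we obtain $\theta=r$, and we do not know whether this is optimal.
\end{remark}

\end{document}
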